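\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\E}{\mathbb E}

\title{Generic stability of $\sigma$-additive measures\\ beyond $NIP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simon showed that a $\sigma$-additive probability measure on a model of an $NIP$ theory induces a generically stable Keisler measure, as long as the externally definable sets in two variables are measurable. We give a necessary and sufficient condition, valid in any theory and assuming only that definable sets in one variable are measurable: no non-null set carries an almost everywhere version of the order property. We deduce that $NIP$ can be dropped from Simon's theorem on standard Borel spaces. We then show that it cannot be dropped on arbitrary measurable spaces, and that for Lebesgue measurable sets the matter is independent of ZFC. We also answer negatively a question of Simon on smoothness.
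\end{abstract}

\section*{Introduction}

Generically stable measures were introduced by Hrushovski, Pillay and Simon \cite{HPS} for $NIP$ theories, where they have many equivalent descriptions. These descriptions come apart in arbitrary theories (\cite{CG}, \cite{CGH1}). Conant, Gannon and Hanson \cite{CGH2} have recently shown that the strongest of the usual ones, being a \emph{frequency interpretation measure}, is the robust notion. It asks for a law of large numbers which is uniform over each definable family, and it is what ``generically stable'' will mean here.

One expects an honest probability measure on a model to behave in this way. This has been established in the following cases:

- Borel measures on $\mathbb R$ and $\mathbb Q_p$ (\cite{HPS}, Section 6),

- any probability measure on $(M,\mathcal A)$, if $M$ is a model of an $NIP$ theory and every externally definable subset of $M^2$ is in $\mathcal A^{\otimes 2}$ (Simon \cite{Sim}, Theorem 5.1),

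- in a related setting, Radon measures on Berkovich spaces, which correspond to generically stable measures in ACVF (Onshuus and Vicar\'ia \cite{OV}).

All of these concern $NIP$ theories. Beyond $NIP$, the natural tool is Talagrand's characterization of Glivenko--Cantelli classes \cite{Tal87}. Khanaki \cite{Kh} applies it on type spaces to define \emph{dependent} measures, which need not be generically stable. Van Handel \cite{vH} characterizes the separable families on a standard Borel space which are Glivenko--Cantelli for every measure. Talagrand's theorem gives a criterion for generic stability if the definable subsets of \emph{every} power $M^n$ are measurable, but Simon's hypothesis does not grant this.

In this paper we remove both hypotheses of Simon's theorem. Let $M$ be any structure and $\mu_0$ a probability measure on $M$ for which the definable subsets of $M$ are measurable. Our main result, Theorem \ref{main}, says that $\mu_0$ gives rise to a generically stable measure if and only if there is no formula $\phi(x,y)$ and no non-null $E\subseteq M$ with the following property: for all $n$, for almost every $a_1\in E$, \dots, for almost every $a_n\in E$, each initial segment of $(a_1,\dots,a_n)$ is cut out by an instance of $\phi$. An order property also characterizes generic stability in \cite{CGH2}, Theorem 6.1. That paper starts from a Borel-definable global measure. Here the condition is about null subsets of $M$, and the existence and definability of the global measure are part of the conclusion.

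We then settle whether the words ``$T$ is $NIP$'' can simply be deleted from Simon's theorem. The answer depends on $\mathcal A$:

- they can if $(M,\mathcal A)$ is a standard Borel space (Theorem \ref{borel}),

- they cannot for general $\mathcal A$, and the induced measure may even fail to be definable (Theorem \ref{poset}),

- for Lebesgue measure on the $\sigma$-algebra of Lebesgue measurable sets, the resulting statement is independent of ZFC (Theorem \ref{indep}).

For general $\mathcal A$, it is enough that no uncountable subset of $M$ be shattered (Corollary \ref{two}). We also answer Question 5.4 of \cite{Sim} (Proposition \ref{smooth}).

The difficulty is that product measures on $M^n$ are not available. Our strategy is to treat countable subfamilies first, where they are. This gives enough approximations to define iterated integrals of all externally definable sets. We then run a Glivenko--Cantelli argument a second time, using only these iterated integrals.
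\\

Three examples on $[0,1]$ with Lebesgue measure illustrate the criterion. The usual order is not an obstruction, since it has nothing to do with the order in which random points are drawn. An order with countable initial segments, which exists under CH, is one: almost every new point lies above the previous ones. The family of sets ``the $k$-th binary digit is $1$'' is an obstruction of another kind, since it shatters almost every tuple. The proof will show that every failure of generic stability resembles one of the last two.
\\

Throughout, $T$ is an arbitrary complete one-sorted theory in a language $L$, with monster model $\bar M$, and $M,N$ are small elementary submodels. The variable $x$ is a singleton, while $y$ and the parameters $b,c$ may be tuples. A subset of $M^n$ is \emph{externally definable} if it has the form $\theta(M)$ with $\theta\in L(\bar M)$. We write $\lambda$ for Lebesgue measure and its powers. References to \cite{Sim} follow the numbering of the arXiv version.

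\section{Preliminaries}

\subsubsection*{Generically stable measures}

A \emph{step function over $A$} is a real linear combination of characteristic functions of $A$-definable sets. A global Keisler measure $\nu_x$ is \emph{definable over $N$} if for every $\phi(x,y)\in L$, the function $b\mapsto\nu(\phi(x,b))$ is a uniform limit of step functions over $N$. Equivalently, it factors through a continuous function on $S_y(N)$. A definable measure which is $M$-invariant is definable over $M$, because restrictions between type spaces are quotient maps. The Morley powers of a definable measure are given by
$$\nu^{(n+1)}(\theta(\bar x,x))=\int\nu(\theta(\bar b,x))\,d\nu^{(n)}(\bar b).$$

Write $\Fr(A;\bar a)=\frac1n|\{i:a_i\in A\}|$. Given a measure, the tuple $\bar a$ is an \emph{$\epsilon$-approximation} for a family of sets if $\Fr(A;\bar a)$ is within $\epsilon$ of the measure of $A$ for every $A$ in the family.

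\begin{defi}[Generically stable]
The measure $\nu$ is generically stable over $N$ if it is definable over $N$ and the following holds. For all $\phi(x,y)\in L$ and $\epsilon>0$, and all large $n$, there is $\theta(x_1,\dots,x_n)\in L(N)$ with $\nu^{(n)}(\theta)>1-\epsilon$, all of whose realizations are $\epsilon$-approximations for $\{\phi(x,b):b\in\bar M\}$. It is generically stable if this holds for some small $N$.
\end{defi}

This is the usual definition of a frequency interpretation measure. In $NIP$ theories it agrees with the notion used in \cite{Sim}, by \cite{HPS}.

\subsubsection*{Measures on a model}

A \emph{measured model} is a pair $(M,\mu_0)$, where $\mu_0$ is a complete $\sigma$-additive probability measure on $M$ for which all definable subsets of $M$ are measurable. A \emph{non-null} set need not be measurable, whereas a set \emph{of positive measure} is.

Suppose that all externally definable subsets of $M$ are measurable. Then $\mu(\phi(x))=\mu_0(\phi(M))$ defines a global $M$-invariant Keisler measure, the \emph{induced measure}, always denoted by $\mu$. In that case, we say that $\mu_0$ has the \emph{Fubini property} if for every externally definable $R\subseteq M^2$, the two iterated integrals of $1_R$ exist and are equal.

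For any $E\subseteq M$, the measure $\mu_0$ has a finitely additive extension $m$ to all subsets of $M$ such that $m(E)$ is the outer measure of $E$. For such an $m$ and $W\subseteq M^n$, put
$$m_n(W)=\int\cdots\int 1_W(a_1,\dots,a_n)\,dm(a_n)\cdots dm(a_1).$$
This is a finitely additive probability measure on all subsets of $M^n$, and $m_{n+l}(W\times W')=m_n(W)\,m_l(W')$.

\begin{lemma}\label{powers}
Let $\nu$ be definable over $N\supseteq M$, and assume $\nu(\phi)=m(\phi(M))$ for all $\phi(x)\in L(N)$. Then $\nu^{(n)}(\theta)=m_n(\theta(M))$ for all $\theta(x_1,\dots,x_n)\in L(N)$.
\end{lemma}
\begin{proof}
Assume this for $n$, and let $\theta(\bar x,x)\in L(N)$. The function $\bar b\mapsto\nu(\theta(\bar b,x))$ is a uniform limit of step functions over $N$, so it has the same integral for $\nu^{(n)}$ and for $m_n$. On $M^n$ it equals $m(\theta(\bar b,M))$.
\end{proof}

\subsubsection*{Ordered and shattered sets}

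Let $\mathcal F$ be a family of subsets of a probability space $X$. A tuple $(a_1,\dots,a_n)$ is \emph{shattered} by $\mathcal F$ if every $I\subseteq\{1,\dots,n\}$ has the form $\{i:a_i\in A\}$ with $A\in\mathcal F$. Its entries are then distinct. It is \emph{ordered} by $\mathcal F$ if this holds for the sets $I=\{1,\dots,j\}$, $1\le j\le n$. A set is shattered if all its tuples of distinct elements are.

A \emph{null assignment} attaches to each finite $F\subseteq X$ a null set $Z_F$, with $Z_F\subseteq Z_{F'}$ whenever $F\subseteq F'$. A tuple is \emph{free} if $a_i\notin Z_{\{a_1,\dots,a_{i-1}\}}$ for all $i$. Note that subsequences of free tuples are free.

\begin{defi}[Almost ordered, almost shattered]
A set $E\subseteq X$ is almost ordered (resp.\ almost shattered) by $\mathcal F$ if, for some null assignment, every free tuple from $E$ is ordered (resp.\ shattered) by $\mathcal F$.
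\end{defi}

In a measured model, we apply these terms to a formula $\phi(x,y)$ by taking $\mathcal F=\{\phi(M,b):b\in\bar M\}$. By compactness, every subset of a set $S$ shattered by $\phi$ has the form $\phi(M,b)\cap S$.

\begin{lemma}\label{unc}
A non-null almost shattered set contains an uncountable shattered set.
\end{lemma}
\begin{proof}
Choose points $a_\alpha$, $\alpha<\omega_1$, in the given set, with $a_\alpha\notin Z_F$ for each of the countably many finite sets $F$ of earlier points. Every finite subsequence is free, hence shattered.
\end{proof}

\section{Samples}

We need a Glivenko--Cantelli theorem which relies only on Fubini's theorem. A \emph{graded probability space} (Keisler \cite{Kei}) is a set $X$ with probability spaces $(X^n,\Sigma_n,\mu_n)$, $n\ge1$, such that:
\begin{itemize}
\item $\Sigma_n$ and $\mu_n$ are invariant under permutations of the coordinates, and $\Sigma_n\otimes\Sigma_l\subseteq\Sigma_{n+l}$;
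\item if $f$ is bounded and $\Sigma_{n+l}$-measurable, then each $f(\bar a,\cdot)$ is $\Sigma_l$-measurable, and $\bar a\mapsto\int f(\bar a,\cdot)\,d\mu_l$ is $\Sigma_n$-measurable with integral $\int f\,d\mu_{n+l}$.
\end{itemize}
The powers of a probability space are an example. In general, $\mu_n$ extends the product measure to a possibly larger $\sigma$-algebra. We fix a graded probability space in this section.

For ordinary powers, the results of this section are essentially due to Talagrand \cite{Tal87}. Our proof of the lemma uses the familiar method of conditioning on some coordinates to make the others nearly independent (see for example \cite{RT}).

\begin{lemma}\label{entropy}
Let $H_n\in\Sigma_n$, $n\ge1$, be such that $(a_{i_1},\dots,a_{i_k})\in H_k$ whenever $\bar a\in H_n$ and $i_1,\dots,i_k$ are distinct. If $\mu_n(H_n)^{1/n}$ does not tend to $0$, then there is $E\in\Sigma_1$ of positive measure with $\mu_l(E^l\setminus H_l)=0$ for all $l$.
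\end{lemma}
\begin{proof}
Fix $C>0$ such that $\mu_n(H_n)\ge e^{-Cn}$ for infinitely many $n$. Write $g^{\otimes l}$ for the function $g(x_1)\cdots g(x_l)$.

\medskip
\noindent\underline{Claim}: For each $k$ there is a probability density $g$ on $X$ with
$$\int g\log g\,d\mu_1\le 6C\qquad\text{and}\qquad\int_{X^k\setminus H_k}g^{\otimes k}\,d\mu_k\le 3/k.$$

Take a large $n$ as above, and let $(a_1,\dots,a_n)$ be random with density $f_n=1_{H_n}/\mu_n(H_n)$. Its distribution is symmetric. The tuple $\bar a=(a_1,\dots,a_j)$ has density $f_j=\int f_n(\cdot,\bar b)\,d\mu_{n-j}(\bar b)$, which is bounded and vanishes outside $H_j$; put $f_0=1$. Almost surely, $g_{\bar a}(x)=f_{j+1}(\bar a,x)/f_j(\bar a)$ is a probability density. For $j<n$, let
$$D_j=\E\log g_{\bar a}(a_{j+1})=\E\int g_{\bar a}\log g_{\bar a}\,d\mu_1.$$
These expectations are finite because the functions $f_j\log f_j$ are bounded. The inner integral is non-negative by Jensen's inequality. The sum of the $D_j$ telescopes to $\E\log f_n\le Cn$.

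For $j+l\le n$, consider the random variable
$$V=\frac{f_j(\bar a)\,g_{\bar a}(a_{j+1})\cdots g_{\bar a}(a_{j+l})}{f_{j+l}(a_1,\dots,a_{j+l})}.$$
By symmetry, $\E\log g_{\bar a}(a_{j+i})=D_j$ for each $i\ge1$, so $\E\log V=\sum_{i<l}(D_j-D_{j+i})$. Since $f_{j+l}(\bar a,\bar b)>0$ implies $\bar b\in H_l$, we have $\E V\le\E\int_{H_l}g_{\bar a}^{\otimes l}\,d\mu_l$. From $1-v\le-\log v$ we obtain
\begin{equation}\label{pin}
\E\int_{X^l\setminus H_l}g_{\bar a}^{\otimes l}\,d\mu_l\le\sum_{i<l}(D_{j+i}-D_j).
\end{equation}
The case $l=2$ shows that $D_j$ is non-decreasing. Hence $D_j\le 2C$ for $j\le n/2$. With $r=\lfloor n/2k\rfloor$, one of $j=0,k,\dots,(r-1)k$ therefore satisfies $D_{j+k}-D_j\le 2C/r$. For this $j$ and $l=k$, the right side of (\ref{pin}) is at most $2Ck/r$, which is at most $1/k$ if $n$ is large. By Markov's inequality, each of the two bounds of the claim fails for $g=g_{\bar a}$ with probability at most $1/3$. This proves the claim.

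\medskip
Given $k$, take $g$ as in the claim and let $h_k=\min(g,1)$. Put $t=e^{12C+2}$. As $g\log g\ge-1$, we have $\int_{\{g>t\}}g\le(6C+1)/\log t=1/2$, and so $\int h_k\ge 1/(2t)$. For $l\le k$, the hypothesis on the sets $H_n$ gives
$$\int_{X^l\setminus H_l}h_k^{\otimes l}\,d\mu_l\le\int_{X^l\setminus H_l}g^{\otimes l}\,d\mu_l\le\int_{X^k\setminus H_k}g^{\otimes k}\,d\mu_k\le 3/k.$$
Pass to a subsequence along which $h_k$ converges weakly in $L^2(\mu_1)$ to some $h$. Then $0\le h\le1$ and $\int h\ge 1/(2t)$. Also $h_k^{\otimes l}\to h^{\otimes l}$ weakly in $L^2(\mu_l)$. Indeed, these functions are uniformly bounded and lie in the closed span of the products $u_1(x_1)\cdots u_l(x_l)$, and convergence against such products is clear. Thus $\int_{X^l\setminus H_l}h^{\otimes l}\,d\mu_l=0$ for all $l$, and $E=\{h>0\}$ is as required.
\end{proof}

\begin{prop}\label{GC}
Let $\mathcal F\subseteq\Sigma_1$ be such that, for all $n$ and $I\subseteq\{1,\dots,n\}$, the set of tuples $\bar a$ with $I=\{i:a_i\in A\}$ for some $A\in\mathcal F$ is in $\Sigma_n$. Assume that no set of positive measure is almost shattered by $\mathcal F$. Then for every $\epsilon>0$ and all large $n$, there is $G\in\Sigma_n$ with $\mu_n(G)>1-\epsilon$ consisting of $\epsilon$-approximations for $\mathcal F$.
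\end{prop}
\begin{proof}
Let $H_n$ be the set of shattered $n$-tuples, and suppose that $E$ is as in the conclusion of Lemma \ref{entropy}. Call a tuple $\bar a$ from $E$ good if for all $l\ge0$, the tuple $\bar a\bar b$ is shattered for $\mu_l$-almost every $\bar b\in E^l$. The empty tuple is good. If $\bar a$ is good, then by Fubini so is $\bar aa$ for all $a\in E$ outside a null set. Let $Z_F$ be the union of these null sets over the countably many good tuples with entries in $F$. Free tuples from $E$ are then good, so $E$ is almost shattered, a contradiction. Hence $\mu_n(H_n)^{1/n}\to0$.

The rest is the symmetrization argument of Vapnik and Chervonenkis. Let $\delta=\epsilon/2$, and let $B\in\Sigma_{2n}$ be the set of pairs $(\bar a,\bar a')$ of $n$-tuples such that $|\Fr(A;\bar a)-\Fr(A;\bar a')|>\delta$ for some $A\in\mathcal F$. Fix a small $\eta>0$ and put $d=\lceil\eta n\rceil$. The $2n$-tuples having a shattered subtuple of length $d$ form a set of measure at most $4^n\mu_d(H_d)$, which tends to $0$. On any other $2n$-tuple, the Sauer--Shelah lemma shows that $\mathcal F$ induces at most $(2en/d)^d$ patterns. This is at most $e^{\delta^2n/4}$ if $\eta$ is small and $n$ is large.

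Now exchange $a_i$ and $a_i'$ with probability $1/2$, independently for each $i$. By Hoeffding's inequality, a given pattern witnesses membership in $B$ with probability at most $2e^{-\delta^2n/2}$. The exchanges preserve $\mu_{2n}$, so
$$\mu_{2n}(B)\le 4^n\mu_d(H_d)+2e^{-\delta^2n/4}\longrightarrow0.$$
Let $G$ be the set of $\bar a$ whose section $B_{\bar a}$ has measure less than $1/2$. Then $\mu_n(G)\to1$. Let $\bar a\in G$ and $A\in\mathcal F$. If $n>\delta^{-2}$, Chebyshev's inequality gives some $\bar a'\notin B_{\bar a}$ with $|\Fr(A;\bar a')-\mu_1(A)|\le\delta$. Therefore $|\Fr(A;\bar a)-\mu_1(A)|\le\epsilon$.
\end{proof}

\section{Iterated integrals}

In this section, $(M,\mu_0)$ is a measured model in which \emph{no set of positive measure is almost shattered by a formula}.

\begin{lemma}\label{finite}
Let $\phi(x,y)\in L$ and $\epsilon>0$. There is $n$ such that every finite family of measurable sets of the form $\phi(M,b)$, $b\in\bar M$, has an $\epsilon$-approximation in $M^n$.
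\end{lemma}
\begin{proof}
If not, choose a finite counterexample for each $n$, and let $\mathcal F$ be their union. It is countable, so it meets the measurability condition of Proposition \ref{GC} for the ordinary powers of $\mu_0$. Hence $\mathcal F$ has an $\epsilon$-approximation of some length, a contradiction.
\end{proof}

\begin{lemma}\label{external}
Assume that externally definable subsets of $M$ are measurable. Given $\epsilon>0$ and finitely many formulas $\theta(x,y)\in L(\bar M)$, there is a tuple $\bar d$ from $\bar M$ such that for each of them,
$$|\mu(\theta(x,b))-\Fr(\theta(x,b);\bar d)|\le\epsilon\quad\text{for all }b\in M.$$
\end{lemma}
\begin{proof}
All the sets involved are instances of a single $L$-formula. Let $n$ be given for it by Lemma \ref{finite}. The conditions on $\bar d\in\bar M^n$ then form a finitely satisfiable partial type over a small set.
\end{proof}

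Say that $E\subseteq M$ is \emph{thinly covered} if there is a formula $\phi(x,y)$ such that every finite $F\subseteq E$ lies in some $\phi(M,b_F)$, $b_F\in\bar M$, whose intersection with $E$ is null. Such a set is almost ordered by $\phi$: take for $Z_F$ the union of the sets $\phi(M,b_{F'})\cap E$ over all $F'\subseteq F\cap E$.

\begin{lemma}\label{definable}
If every thinly covered set is null, then externally definable subsets of $M$ are measurable and $\mu$ is definable over $M$. If they are already known to be measurable, it is enough that measurable thinly covered sets be null.
\end{lemma}
\begin{proof}
Fix $\phi(x,y)\in L$. Let $n$ be given by Lemma \ref{finite} for $\epsilon$ and the formula $\phi(x,y)\triangle\phi(x,y')$. Suppose that $k$ sets $\phi(M,b)$, $b\in M$, are pairwise at $L^1$-distance greater than $\epsilon$. They have distinct traces on an $\epsilon$-approximation for their symmetric differences, so $k\le2^n$. Thus $\{\phi(M,b):b\in M\}$ is totally bounded in $L^1(\mu_0)$.

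Let $c\in\bar M$, and let $\mathcal U$ be any ultrafilter on $M^{|y|}$ converging to $\tp(c/M)$. Along $\mathcal U$, the sets $\phi(M,b)$ converge in $L^1$ to a measurable set $B$. We claim that $E=\phi(M,c)\setminus B$ is thinly covered. Given a finite $F\subseteq E$, we can choose $b_k\in M$ with $F\subseteq\phi(M,b_k)$ and $\mu_0(\phi(M,b_k)\setminus B)\le2^{-k}$. Let $b_F$ realize a cluster point of the sequence $\tp(b_k/M)$. Then
$$F\subseteq\phi(M,b_F)\subseteq\limsup_k\phi(M,b_k),$$
and $\phi(M,b_F)\setminus B$ is null by Borel--Cantelli. This proves the claim. The same argument with $\neg\phi$ applies to $B\setminus\phi(M,c)$.

Under either hypothesis, it follows that $\phi(M,c)\triangle B$ is null. So $\phi(M,c)$ is measurable and $\mu(\phi(x,c))=\lim_{\mathcal U}\mu(\phi(x,b))$. As $\mathcal U$ was arbitrary, for every $\epsilon>0$ there is $\psi\in\tp(c/M)$ such that $\mu(\phi(x,b))$ is within $\epsilon$ of $\mu(\phi(x,c))$ for all $b\in\psi(M)$. Taking limits, the same holds for all $b\in\psi(\bar M)$. Hence $\mu$ is definable over $M$.
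\end{proof}

The next lemma is a variant of the commutation of definable and finitely satisfiable measures (\cite{HPS}, Lemma 3.1; see also \cite{Kh}).

\begin{lemma}\label{fubini}
If externally definable subsets of $M$ are measurable and $\mu$ is definable, then $\mu_0$ has the Fubini property.
\end{lemma}
\begin{proof}
Let $R(x,x')\in L(\bar M)$. The functions $g(b)=\mu(R(x,b))$ and $h(a)=\mu(R(a,x'))$ are uniform limits of step functions over $\bar M$, so they are measurable on $M$. Let $g'$ be a step function within $\epsilon$ of $g$. By Lemma \ref{external}, there are $d_1,\dots,d_n\in\bar M$ with
$$\Big|\int g'\,d\mu_0-\frac1n\sum_ig'(d_i)\Big|\le\epsilon\quad\text{and}\quad\Big|h(a)-\frac1n\sum_i1_R(a,d_i)\Big|\le\epsilon\ \text{ for all }a\in M.$$
Integrating the second inequality shows that $\int h\,d\mu_0$ is within $\epsilon$ of $\frac1n\sum_ig(d_i)$. Hence it is within $4\epsilon$ of $\int g\,d\mu_0$.
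\end{proof}

\begin{prop}\label{fim}
If externally definable subsets of $M$ are measurable and $\mu_0$ has the Fubini property, then $\mu$ is generically stable over $M$.
\end{prop}
\begin{proof}
Let $\Sigma_n$ be the $\sigma$-algebra generated by the externally definable subsets of $M^n$. Let $\mathcal C_n$ be the space of functions on $M^n$ which are uniform limits of restrictions of step functions over $\bar M$. By Lemma \ref{external}, integrating out the last variable maps $\mathcal C_{n+1}$ into $\mathcal C_n$. By the monotone class theorem, it maps bounded $\Sigma_{n+1}$-measurable functions to $\Sigma_n$-measurable ones. Iterated integration therefore defines $\sigma$-additive probability measures $\mu_n$ on $\Sigma_n$, which satisfy the Fubini condition for graded spaces.

To check symmetry, let $f\in\mathcal C_n$ and $i<n$. Integrate out $x_{i+2},\dots,x_n$ and fix $x_1,\dots,x_{i-1}$ in $M$. What remains is a function of $(x_i,x_{i+1})$ belonging to $\mathcal C_2$. By the Fubini property, its two iterated integrals agree. So $\mu_n$ is invariant under adjacent transpositions on the externally definable sets, and hence on $\Sigma_n$. We have built a graded probability space.

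Fix $\phi(x,y)\in L$ and $\epsilon>0$. Proposition \ref{GC} applies to $\mathcal F=\{\phi(M,b):b\in\bar M\}$, because the sets in its measurability condition are definable. For large $n$, take the set $G$ it provides and pick $\bar e\in G$. The function $b\mapsto\Fr(\phi(x,b);\bar e)$ is a step function over $M$ within $\epsilon$ of $\mu(\phi(x,b))$. As $\phi$ and $\epsilon$ are arbitrary, $\mu$ is definable over $M$. Let $\theta(\bar x)\in L(M)$ express
$$\forall y\ \ |\Fr(\phi(x,y);\bar x)-\Fr(\phi(x,y);\bar e)|\le2\epsilon.$$
Its realizations in $\bar M$ are $3\epsilon$-approximations, and $G\subseteq\theta(M)$. By Lemma \ref{powers}, $\mu^{(n)}(\theta)=\mu_n(\theta(M))>1-\epsilon$.
\end{proof}

\section{$\sigma$-additive measures}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $T$ be any theory and $(M,\mu_0)$ a measured model of $T$. The following are equivalent:
\begin{enumerate}
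\item the Keisler measure over $M$ given by $\mu_0$ has a global extension which is generically stable over $M$;
\item externally definable subsets of $M$ are measurable and the induced measure $\mu$ is generically stable;
\item every subset of $M$ which is almost ordered by a formula is null;
\item externally definable subsets of $M$ are measurable, $\mu_0$ has the Fubini property, and no set of positive measure is almost shattered by a formula.
\end{enumerate}
\end{thm}
\begin{proof}
Almost shattered sets and thinly covered sets are almost ordered. So 3 implies 4 by Lemmas \ref{definable} and \ref{fubini}. By Proposition \ref{fim}, 4 implies 1 and 2.

Assume 1 or 2. In either case there are $N\supseteq M$ and a measure $\nu$, generically stable over $N$, with $\nu(\chi)=\mu_0(\chi(M))$ for all $\chi(x)\in L(N)$. Suppose that a non-null set $E$ is almost ordered by $\phi(x,y)$. Extend $\mu_0$ to a finitely additive measure $m$ on all subsets of $M$ with $m(E)=\delta>0$.

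For large $n$, take $\theta(x_1,\dots,x_n)\in L(N)$ as in the definition of generic stability, for $\epsilon=\delta/4$ and the formula $\psi(x;y,y')=\phi(x,y)\triangle\phi(x,y')$. Let $W$ be the set of tuples in $\theta(M)$ having at least $3\delta n/4$ entries in $E$. By Lemma \ref{powers} and Chebyshev's inequality, we may fix $n$ so that $m_n(W)>0$.

Let $k=2^n+1$. The set $W^k$ has positive $m_{kn}$-measure. Since $m$ vanishes on null sets, the free tuples have $m_{kn}$-measure $1$. So there is a free tuple $\bar a^1\dots\bar a^k$ with every block $\bar a^j$ in $W$. The subsequence formed by its entries in $E$ is free, hence ordered. Thus for each $j\le k$ there is $b_j$ such that an entry in $E$ satisfies $\phi(x,b_j)$ exactly when it lies in one of the first $j$ blocks.

As $k>2^n$, there are $j<l$ such that $\phi(x,b_j)$ and $\phi(x,b_l)$ agree on all entries of $\bar a^1$. Then $\psi(x;b_j,b_l)$ has frequency $0$ on $\bar a^1$, and frequency at least $3\delta/4$ on $\bar a^l$. This is impossible, as both blocks are $\delta/4$-approximations. Hence 3 holds.
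\end{proof}

We return to Simon's hypothesis, weakened by completing the product measure. Case (a) below contains his theorem. The construction in case (b) is the classical one for pointwise compact sets of measurable functions, as in \cite{Tal84}.

\begin{cor}\label{two}
Let $(M,\mu_0)$ be a measured model in which externally definable subsets of $M^2$ are measurable for the completion of $\mu_0\times\mu_0$. Then $\mu$ is generically stable if and only if no set of positive measure is almost shattered by a formula. This is the case if either:
\begin{enumerate}
\item[(a)] no formula shatters an uncountable subset of $M$; or
\item[(b)] $\mu_0$ is the completion of a Borel measure on a standard Borel space, and $\mathbb R$ is not a union of fewer than $2^{\aleph_0}$ null sets.
\end{enumerate}
\end{cor}
\begin{proof}
By Fubini's theorem, externally definable subsets of $M$ are measurable and $\mu_0$ has the Fubini property. The equivalence follows from Theorem \ref{main}, and (a) from Lemma \ref{unc}.

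For (b), suppose that a Borel set $E$ of positive measure is almost shattered. No point $a\in E$ has positive measure, since $(a,a)$ would be free. List the Borel subsets of $E$ of positive measure as $B_\alpha$, $\alpha<2^{\aleph_0}$. Each is isomorphic to an interval with Lebesgue measure, so it is not covered by fewer than $2^{\aleph_0}$ null sets. By induction, we can choose $a_\alpha$ and then $a'_\alpha$ in $B_\alpha$, each outside $Z_F$ for every finite set $F$ of earlier points. These points are distinct and form a shattered set. So some externally definable set $A$ contains every $a_\alpha$ and no $a'_\alpha$. Both $E\cap A$ and $E\setminus A$ have inner measure $0$, which contradicts the measurability of $A$.
\end{proof}

The following lemma is in the spirit of the results of Bourgain, Fremlin and Talagrand \cite{BFT} and of van Handel \cite{vH}.

\begin{lemma}\label{cantor}
If $M$ is a standard Borel space and all externally definable subsets of $M$ are Borel, then no formula shatters an uncountable subset of $M$.
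\end{lemma}
\begin{proof}
Suppose that $\phi$ shatters an uncountable set $S$. Take a countable algebra of subsets of $M$ which separates points. For each of its members, choose an instance $\phi(M,b)$ with the same trace on $S$. We obtain a countable family $\mathcal F$ of Borel sets which shatters $S$. Give $M$ a Polish topology, with the same Borel sets, in which the members of $\mathcal F$ are clopen. After removing countably many points from $S$, its closure $P$ is perfect.

For each $n$, the tuples shattered by $\mathcal F$ form an open subset of $P^n$. It is dense, since it contains all tuples of distinct points of $S$. By Mycielski's theorem (\cite{Kec}, 19.1), there is a Cantor set $K\subseteq P$ all of whose tuples of distinct points lie in these open sets. Then $\phi$ shatters $K$. So every subset of $K$ is the trace of an externally definable set, and is therefore Borel. This is absurd.
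\end{proof}

\begin{thm}\label{borel}
Let $T$ be any theory and $M\models T$. Let $\mathcal A$ be a $\sigma$-algebra making $M$ a standard Borel space, and assume that all externally definable subsets of $M^2$ are in $\mathcal A^{\otimes2}$. Then every probability measure on $(M,\mathcal A)$ induces a generically stable Keisler measure.
\end{thm}
\begin{proof}
Complete the measure, and apply Lemma \ref{cantor} and Corollary \ref{two}(a).
\end{proof}

\begin{rem}
Whether it suffices in Theorem \ref{borel} that the externally definable subsets of $M$ be Borel is independent of ZFC.

Under CH, give $[0,1]$ a dense order without endpoints whose proper initial segments are countable (compare \cite{Sim}, Remark 5.2). Externally definable subsets of $M$ are countable or co-countable, but $M$ is almost ordered for Lebesgue measure.

Assume instead that some non-null set of reals has size $\kappa$, and that $\mathbb R$ is not a union of $\kappa$ null sets, as in the random real model. Lemmas \ref{unc} and \ref{cantor} put us in the setting of Section 3. By Lemmas \ref{definable} and \ref{fubini} and Proposition \ref{fim}, we need only rule out a thinly covered set $E$ of positive measure. The measure is non-atomic on such an $E$, so there is a non-null $S\subseteq E$ of size at most $\kappa$. Let $b$ realize a cluster point of the net $\tp(b_F/M)$, for $F\subseteq S$ finite. The measurable set $\phi(M,b)\cap E$ contains $S$, so it has positive measure. But it is covered by the null sets $\phi(M,b_F)\cap E$, of which there are at most $\kappa$. This is a contradiction.
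\end{rem}

\section{Counterexamples}

\subsubsection*{The generic partial order}

We first show, in ZFC, that Theorem \ref{borel} fails for general measurable spaces. The way in which we extend the measure is modelled on Talagrand's extension of Haar measure on $2^\omega$, for which all ultrafilters are measurable \cite{Tal80}.

\begin{thm}\label{poset}
There are a model $M$ of the theory of the generic partial order and a probability space $(M,\mathcal A,\mu_0)$ such that, for all $n$, every externally definable subset of $M^n$ is in $\mathcal A^{\otimes n}$, but the induced measure is not definable. In particular it is not generically stable.
\end{thm}
\begin{proof}
Let $\Omega$ be the space of maps $u:\omega^{<\omega}\to[0,1]$, with the product measure $\lambda$. For $s\in\omega^{<\omega}$, put $u_s(t)=u(s^\frown t)$. The injective maps form a conull Borel set $X$. For $u,v\in X$, let $v<u$ if $v=u_s$ for some non-empty $s$. This is a Borel strict partial order. Each map $u\mapsto u_s$ preserves $\lambda$, so $\{u:u\ge v\}$ is null for every $v$.

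\medskip
\noindent\underline{Claim}: If $D_k\subseteq X$, $k<\omega$, are non-null and upward closed, then $\bigcap_kD_k$ has outer measure $1$.

\medskip
Let $B_k\supseteq D_k$ be a Borel set whose measure is the outer measure of $D_k$. Then $D_k'=D_k\cup(\Omega\setminus B_k)$ has outer measure $1$. Partition $\omega$ into infinite sets $I_k$. The map $u\mapsto(u(\emptyset),u_{\langle0\rangle},u_{\langle1\rangle},\dots)$ identifies $\Omega$ with $[0,1]\times\Omega^\omega$ as a measure space. A product of sets of outer measure $1$ has outer measure $1$ (\cite{Fre}, 254L), so this is true of
$$Y=\{u\in X:u_{\langle n\rangle}\in D_k'\text{ for all }k\text{ and all }n\in I_k\}.$$
By independence, for almost every $u$ and every $k$, there is $n\in I_k$ with $u_{\langle n\rangle}\in B_k$. If such a $u$ is in $Y$, then $u_{\langle n\rangle}\in D_k$, whence $u\in D_k$. The claim follows.

\medskip
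We now embed $X$ in a generic partial order. Let $M_0=X$. To form $M_{i+1}$, add to $M_i$ a point $z$ for each pair $(A_z,B_z)$ of finite tuples from $M_i$ such that every entry of $A_z$ is strictly below every entry of $B_z$. For an old point $w$, put $A_w=B_w=(w)$. For distinct $w,w'\in M_{i+1}$, let $w<w'$ if $b\le a$ for some $b\in B_w$ and $a\in A_{w'}$. This is a partial order extending that of $M_i$, and every one-point extension of a finite subset of $M_i$ is realized in it. So $M=\bigcup_iM_i$ is a model of the theory of the generic partial order, which eliminates quantifiers. By construction, $M$ is a standard Borel space and its order is Borel. By induction on $i$, the set $\{u\in X:u\ge w\}$ is null for every $w\in M_i$.

Let $\mathcal I$ consist of the sets $I\subseteq M$ such that $I\cap\bigcap_kD_k$ is $\lambda$-null for some sequence $(D_k)$ as in the claim. It is a $\sigma$-ideal, and every Borel set in $\mathcal I$ has null trace on $X$. So $\mu_0(B\triangle I)=\lambda(B\cap X)$ defines a probability measure on the $\sigma$-algebra
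$$\mathcal A=\{B\triangle I:B\text{ Borel},\ I\in\mathcal I\}.$$
If $U\subseteq M$ is upward closed, then $U\in\mathcal I$ or $M\setminus U\in\mathcal I$, according to whether $U\cap X$ is null or not. Hence all upward or downward closed sets are in $\mathcal A$. These include the sets defined by $x>c$ and $x<c$ for $c\in\bar M$. By quantifier elimination, all externally definable subsets of $M^n$ are in $\mathcal A^{\otimes n}$.

Finally, $\mu(x>b)=0$ for every $b\in M$. If $\mu$ were definable, it would be definable over $M$, and this would hold for every $b\in\bar M$. But by compactness some $c\in\bar M$ lies below all of $M$, and then $\mu(x>c)=1$.
\end{proof}

\subsubsection*{Lebesgue measure}

Let $\mathcal L$ be the $\sigma$-algebra of Lebesgue measurable subsets of $[0,1]$. We use the following theorem, which Shelah and Fremlin obtained in constructing a pointwise compact set of measurable functions that is not stable in Talagrand's sense.

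\begin{fact}[\cite{SF}, 2G]\label{SF}
It is relatively consistent with ZFC that there is a closed null set $Q\subseteq[0,1]^2$ such that, whenever $D\subseteq[0,1]$ has outer measure $1$, the set $\{u:(u,v)\in Q\text{ for some }v\in D\}$ has inner measure $1$.
\end{fact}

\begin{thm}\label{indep}
The following statement is independent of ZFC: if $M$ is a structure with universe $[0,1]$ and all externally definable subsets of $M^2$ are in $\mathcal L^{\otimes2}$, then Lebesgue measure induces a generically stable measure.
\end{thm}
\begin{proof}
The statement holds under CH or Martin's axiom, by Corollary \ref{two}(b). We build a counterexample from a set $Q$ as in Fact \ref{SF}.

\medskip
\noindent\emph{Null graphs.} Enumerate the sets $\{(u,v)\in[0,1]^2:(u,v+q)\in Q\}$, $q\in\mathbb Q$. For $k\ge1$, let $C_k$ be the union of the first $k$ of them and their transposes. The sets $C_k$ are closed, null, symmetric and increasing. Moreover:
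\begin{itemize}
\item[$(*)$] every non-null $D\subseteq[0,1]$ contains distinct $u,v$ with $(u,v)\in\bigcup_kC_k$.
\end{itemize}
Indeed, split $D$ into two disjoint non-null sets $D_1,D_2$. The set $(D_2+\mathbb Q)\cap[0,1]$ has outer measure $1$. So $(u,v+q)\in Q$ for some $u\in D_1$, $v\in D_2$ and $q\in\mathbb Q$.

Consider the total length of the closed dyadic intervals of length $2^{-r}$ which meet the section $(C_k)_u$. It tends to $0$ as $r\to\infty$, for almost every $u$. By Egorov's theorem, there is a Borel set $X\subseteq[0,1]$ of positive measure on which this convergence is uniform for each $k$. Choose $r_k$ so large that $s_k=2^{r_k-k}\ge k$, and that $(C_k)_u$ meets at most $s_k$ intervals of length $2^{-r_k}$ for every $u\in X$. Let $I_k$ be the set of closed dyadic subintervals of $[0,1]$ of that length.

\medskip
\noindent\emph{The structure.} The language has symmetric irreflexive binary relations $R$ and $G_k$, $k\ge1$. For each $k$, it also has finitely many unary predicates coding two functions: $p_k$ with values in $I_k\cup\{\infty\}$, and $S_k$ whose values are subsets of $I_k$ of size at most $s_k$. Say that $u$ \emph{$k$-marks} $v$ if $p_k(v)\in S_k(u)\cup\{\infty\}$. Let $T_0$ be the universal theory expressing the above, together with:
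\begin{itemize}
\item[(A)] if $j\le k$ and $G_j(u,v)$, then $u$ $k$-marks $v$;
\item[(B)] if $G_k(u,v)$, $R(w,u)$ and $R(w,v)$, then $w$ $k$-marks $u$ or $v$.
\end{itemize}
For $K\ge1$, let $L_K$ be the finite language consisting of $R$ and the symbols of index at most $K$. Let $T_K$ be the set of those axioms which are in $L_K$.

We make $M_0=X$ a model of $T_0$. Let $R$ be empty, and let $G_k$ be the restriction of $C_k$ to pairs of distinct points of $X$. Let $p_k(u)$ be the first interval of $I_k$ containing $u$, and $S_k(u)$ the set of intervals of $I_k$ meeting $(C_k)_u$. All of these are Borel.

Given $M_i\models T_0$, consider each $K$, each $A\subseteq M_i$ of size at most $K$, and each one-point extension $A\cup\{z\}\models T_K$ of the $L_K$-structure on $A$. For each such choice, add a new point $z$ with the prescribed $L_K$-diagram over $A$ and no other edges. For $k>K$, put $p_k(z)=\infty$ and $S_k(z)=p_k(A)\setminus\{\infty\}$, which is allowed since $s_k\ge k$. Call the result $M_{i+1}$.

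This is again a model of $T_0$. The points in a violation of (A) or (B) are pairwise adjacent, so a violation involving $z$ lies in $A\cup\{z\}$. If $k\le K$, it is excluded by $T_K$. If $k>K$, then $z$ has no $G_k$-edges, it $k$-marks all of $A$, and every point $k$-marks it. So again there is no violation.

Let $M=\bigcup_iM_i$. Suppose $\theta(\bar x,z)\in L_K$ is quantifier-free and $|\bar x|\le K$. Then $M\models\exists z\,\theta(\bar a,z)$ if and only if this holds in some model of $T_K$ extending the $L_K$-structure on $\bar a$ by at most one point. That depends only on the quantifier-free $L_K$-type of $\bar a$. Hence $Th(M)$ eliminates quantifiers.

The set $M\setminus X$ has size $2^{\aleph_0}$; identify it with $[2,3]$. Let $\mu_0$ be the completion of the Borel measure on $M$ given by normalized Lebesgue measure on $X$, and let $\mathcal A$ be its domain. By the isomorphism theorem for measures (\cite{Kec}, 17.41), $(M,\mathcal A,\mu_0)$ is isomorphic to $([0,1],\mathcal L,\lambda)$.

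\medskip
\noindent\emph{Measurability.} The unary predicates are in $\mathcal A$, since their traces on $X$ are Borel. Let $c\in\bar M$, and let $U_k$ be the union of the intervals in $S_k(c)$. Then $\lambda(U_k)\le2^{-k}$, and $U_k$ contains every point of $X$ which is $k$-marked by $c$. By (A), $G_j(c,X)\subseteq\bigcap_{k\ge j}U_k$ is null. By (B), the set $R(c,X)\setminus\bigcup_{k\ge j}U_k$ contains no $G_k$-edge for $k\ge j$. As the $C_k$ increase, it is null by $(*)$. Letting $j\to\infty$, we see that $R(c,X)$ is null.

Each point of $M\setminus X$ received finitely many edges when it was added. So each of $R$ and $G_k$ is the union of a Borel subset of $X^2$, of countably many graphs of partial maps $M\setminus X\to M$, and of their transposes. Such maps are measurable because $M\setminus X$ is null, so their graphs are in $\mathcal A^{\otimes2}$. By quantifier elimination, all externally definable subsets of $M^2$ are in $\mathcal A^{\otimes2}$.

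\medskip
\noindent\emph{Shattering.} Let $Z_F$ be the union of $F$ and of the null sets $G_k(u,X)$, for $u\in F$ and $k\ge1$. A free tuple from $X$ has distinct entries and no $G_k$-edges. Adding a point which is $R$-adjacent to any chosen entries, and has no $G_k$-edges, violates neither (A) nor (B). By construction of $M_1$, the tuple is shattered by $R$. So $X$ is almost shattered, and $\mu$ is not generically stable by Theorem \ref{main}.
\end{proof}

\subsubsection*{Smoothness}

A measure is smooth over $M$ if its restriction to $M$ has a unique global extension. Simon asked (\cite{Sim}, Question 5.4) whether, under the hypotheses of his theorem, the induced measure is smooth when $\mathcal A$ is generated by definable sets.

\begin{prop}\label{smooth}
The answer is negative, even for a stable theory and a standard Borel space.
\end{prop}
\begin{proof}
Let $M=2^\omega$, with the predicates $P_n=\{u:u(n)=1\}$ and the relation $\sim$ of eventual equality. There are infinitely many classes, and each meets every non-empty clopen set in an infinite set. So the theory eliminates quantifiers and is stable. Externally definable subsets of $M^2$ are Borel, and the $P_n$ generate the Borel $\sigma$-algebra.

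Let $\mu$ be induced by the coin-tossing measure, and let $c\in\bar M$ be inequivalent to every element of $M$. Then $\mu(x\sim c)=0$. There is also a global measure $\nu$ which has the same distribution on the $P_n$, gives measure $0$ to points, and has $\nu(x\sim c)=1$. By quantifier elimination, $\nu$ and $\mu$ agree over $M$. The same argument works over any small model, so $\mu$ is not smooth.
\end{proof}

One natural class of $\sigma$-algebras remains undecided.

\begin{question}
Does Theorem \ref{borel} hold in ZFC whenever $\mathcal A$ is countably generated?
\end{question}

It does if $2^{\aleph_0}<2^{\aleph_1}$. Indeed, there are then fewer than $2^{\aleph_1}$ externally definable subsets of $M$, so Corollary \ref{two}(a) applies.

\end{document}
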